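\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{url}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\def\et{\mathrm{\acute{e}t}}
\def\cont{\mathrm{cont}}
\def\Dr{\mathrm{Dr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}

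\begin{document}
\title{On finiteness in the $p$-adic cohomology of the Lubin-Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Scholze's theorem that the cohomology of the Lubin-Tate tower turns admissible mod $p$ representations of $\GL_n(F)$ into admissible representations of $D^\times$ with a commuting Galois action. The argument takes place on the Drinfeld tower, where one can work with the translates of an explicit affinoid and a single set of coordinates. No finiteness theorem for the cohomology of rigid spaces is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the finiteness theorem behind Scholze's candidate for a $p$-adic Jacquet-Langlands correspondence. We know of two earlier proofs. The original one, \cite{ScholzeLT}, adapts the proof of finiteness of $\F_p$-cohomology for proper smooth rigid spaces in \cite{ScholzeHodge}, which builds on work of Faltings, \cite{FaltingsAlmost}, and on the method of Cartan-Serre and Kiehl, \cite{Kiehl}. It imports from \cite{ScholzeHodge} a local finiteness theorem for $\cO^+/p$-cohomology and the structure theory of almost finitely generated modules. The second proof, by Hansen-Mann, \cite{HansenMann}, derives finiteness from a duality theorem. It yields more, but rests on Mann's six-functor formalism for solid almost $\cO^+/p$-modules, \cite{Mann}. The proof given here needs none of these inputs.

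We first recall the statement. Fix $n\geq 1$ and a finite extension $F$ of $\Q_p$, with valuation ring $\cO_F$ and uniformizer $\varpi$. Write $\breve F$ for the completed maximal unramified extension of $F$, and $W_F\subset\Gal_F$ for its Weil and Galois groups. Put $G=\GL_n(F)$, and let $D$ be the central division algebra over $F$ with invariant $1/n$. The groups $G$ and $D^\times$ have commuting actions on the Lubin-Tate space $\cM_\infty$ of infinite level. The period map of Gross-Hopkins, \cite{GrossHopkins},
\[
\cM_\infty\to\bP^{n-1}_{\breve F}\ ,
\]
is a $G$-torsor, compatible with the action of $D^\times$ and with the Weil descent datum. A smooth representation $\pi$ of $G$ therefore defines an equivariant \'etale sheaf $\cF_\pi$ on $\bP^{n-1}_{\breve F}$, with sections
\[
\cF_\pi(U)=\Map_{\cont,G}(|U\times_{\bP^{n-1}_{\breve F}}\cM_\infty|,\pi)\ .
\]

\begin{thm}[{Scholze, \cite[Theorem 1.1]{ScholzeLT}}]\label{Main}
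Suppose that $\pi$ is an admissible smooth representation of $G$ over $\F_p$. Let $C$ be a complete algebraically closed extension of $\breve F$, and let $i\geq 0$.
\begin{enumerate}
\item[{\rm (i)}] The representation of $D^\times$ on $H^i_\et(\bP^{n-1}_C,\cF_\pi)$ is smooth and admissible.
\item[{\rm (ii)}] For any complete algebraically closed $C'\supset C$, the map $H^i_\et(\bP^{n-1}_C,\cF_\pi)\to H^i_\et(\bP^{n-1}_{C'},\cF_\pi)$ is bijective.
\item[{\rm (iii)}] If $i>2(n-1)$, then $H^i_\et(\bP^{n-1}_C,\cF_\pi)=0$.
\item[{\rm (iv)}] The action of $W_F$ on $H^i_\et(\bP^{n-1}_{\C_p},\cF_\pi)$ extends to a continuous action of $\Gal_F$.
\end{enumerate}
\end{thm}

The frame of the proof is Scholze's. One shows that $\cF_\pi$ has finite cohomology on the quotient $X=[\bP^{n-1}_C/K]$, for $K\subset D^\times$ compact open. To do so, one tensors with $\cO^+/p$, resolves $\pi$ by regular representations, uses the duality with the Drinfeld tower, and returns to $\F_p$-coefficients through Frobenius. We change the three main steps.

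\emph{The cover.} In \cite{ScholzeLT}, $\bP^{n-1}$ is covered by small affinoids on which the period map has sections, and $K$ is shrunk until it stabilizes them. The corresponding subsets of the Drinfeld tower are not explicit. They require further covering arguments, a theorem of Temkin, and choices of local coordinates. We instead write $X$ as the quotient by $G$ of a finite cover of $\Omega\times\Z$, where $\Omega$ is Drinfeld's space, and use the translates of a standard affinoid $\Omega_r\subset\Omega$ of Schneider-Stuhler, \cite{SchneiderStuhler}. As $\Omega$ lies in a torus, all intersections are affinoids with the same toric coordinates. Shrinking the cover means decreasing $r$, and every $K$ is treated directly.

\emph{Local finiteness.} For such affinoids, we prove the local statement from scratch, in place of quoting \cite[Lemma 5.6]{ScholzeHodge}. It follows from one identity of operators in characteristic $p$, Lemma \ref{Decompletion}.

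\emph{The return to $\F_p$.} In place of \cite[Lemma 2.12]{ScholzeHodge} and the theory of elementary divisors behind it, we use Nakayama's lemma to reach a finite-dimensional vector space over $C^\flat$, where Lang's theorem applies.

\begin{rem} Lemma \ref{Decompletion} is a form of Tate's normalized traces, \cite{Tate}. Decompletions of this kind in characteristic $p$ are found in work of Kedlaya-Liu, \cite[\S 7]{KedlayaLiuII}, who also combine them with the Cartan-Serre method, \cite{KedlayaLiu}; see also Berger-Rozensztajn, \cite{BergerRozensztajn}. Our use of Lang's theorem is close to that of Heuer, \cite{Heuer}, for proper spaces in characteristic $p$. We use one classical result that \cite{ScholzeLT} does not need for Theorem \ref{Main}, namely Drinfeld's description of the bottom of his tower. We also form quotients as v-stacks, as in \cite{HansenMann}. This replaces the equivariant sites of \cite[\S 2]{ScholzeLT}, and is only a change of language.
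\end{rem}

\section{Some preliminaries}

In this section, we state the results taken from the literature, and prove two formal lemmas. Put $d=n-1$ and $H=\GL_n(\cO_F)$. All spaces are base changed to $C$ unless indicated otherwise, and $\bP=\bP^{n-1}_C$ is the target of the period map. Let $\fo$ be the valuation ring of the tilt $C^\flat$ and $\mm$ its maximal ideal. Choose $t\in\mm$ with $t^\sharp=p$, so that $\fo/t=\cO_C/p$. An $\fo$-module is almost zero if $\mm$ kills it. Unadorned tensor products are over $\F_p$.

Let $\Omega$ be the complement of all $F$-rational hyperplanes in the projective space with coordinates $z_0,\ldots,z_d$.

\begin{thm}\label{TwoTowers} For every compact open subgroup $K\subset D^\times$, there are a rigid space $\cM_{\Dr,K}$ with an action of $G$ and $G$-equivariant maps
\[
\cM_\infty\to\cM_{\Dr,K}\to\Omega\times\Z\ ,
\]
of which the first is a $K$-torsor and the second is finite \'etale. Here $g\in G$ acts on $\Z$ by translation by $\pm v_F(\det g)$.
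\end{thm}

The first map comes from the duality of Faltings and Fargues, \cite{FaltingsTowers}, \cite{Fargues}, in the form of \cite[Theorem 7.2.3]{ScholzeWeinstein}. The second is due to Drinfeld, \cite{Drinfeld}, cf.\ \cite[Theorem 3.72]{RapoportZink}. Depending on conventions, $G$ acts on $\Omega$ through the standard representation or its dual; this makes no difference below.

If $J$ is a compact $p$-adic Lie group, then $\F_p[[J]]$ is noetherian by Lazard's theorem, and the admissible smooth $\F_p$-representations of $J$ are the duals of the finitely generated $\F_p[[J]]$-modules, cf.\ \cite[\S\S 2.1--2.2]{Emerton}. Thus every such representation $\sigma$ has a resolution
\begin{equation}\label{Resolution}
0\to\sigma\to C^0(J,\F_p)^{b_0}\to C^0(J,\F_p)^{b_1}\to\ldots
\end{equation}
with all $b_j$ finite. In particular, the groups $H^j_\cont(J,\sigma)$ are finite.

We regard rigid spaces as diamonds, and cohomology without a subscript is v-cohomology. Over $C$, we have the v-sheaves $\cO^+$ and $\cO^{\flat+}\subset\cO^\flat$, with $\cO^+/p=\cO^{\flat+}/t$. Besides the basic theory of tilting, \cite{ScholzePerfectoid}, we use the following general facts.
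\begin{enumerate}
\item[(V1)] A rigid space, in characteristic $0$ or $p$, has the same \'etale site and the same finite \'etale covers as its diamond. For \'etale sheaves, \'etale cohomology agrees with v-cohomology, and it turns cofiltered limits of spatial diamonds into colimits, \cite[Lemma 15.6, Propositions 14.7--14.9]{ScholzeDiamonds}.
\item[(V2)] If $S$ is affinoid perfectoid, then $\cO^+(S)/p\to R\Gamma(S,\cO^+/p)$ is an almost isomorphism, \cite[Proposition 8.8]{ScholzeDiamonds}.
\item[(V3)] The cohomology of a qcqs object commutes with filtered colimits of sheaves. The v-topos is replete, so towers of sheaves with surjective transition maps have no higher inverse limits, \cite[\S 3.1]{BhattScholze}.
\end{enumerate}

\begin{lem}\label{Torsor} Let $q:Y\to Z$ be a torsor under a profinite group $J$, where $Z$ is a small v-stack over $C$. For any v-locally constant sheaf $\cG$ of $\F_p$-vector spaces on $Z$, the map
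\[
H^i(Z,(q_\ast q^\ast\cG)\otimes\cO^+/p)\to H^i(Y,q^\ast\cG\otimes\cO^+/p)
\]
is an almost isomorphism.
\end{lem}

\begin{proof} It suffices to see that $(q_\ast q^\ast\cG)\otimes\cO^+/p\to Rq_\ast(q^\ast\cG\otimes\cO^+/p)$ is an almost isomorphism. Evaluate on an affinoid perfectoid $S$ over which $q$ is trivial and $\cG$ is constant with value $E$. By (V2) and (V3), applied to $S$ and $S\times J$, both sides give $C^0(J,\F_p)\otimes E\otimes\cO^+(S)/p$ up to almost isomorphism.
\end{proof}

The next definition and lemma do the bookkeeping for the Cartan-Serre argument. They are a variant of \cite[Lemma 5.4]{ScholzeHodge}.

\begin{definition} A map $f:M\to M'$ of $\fo$-modules is \emph{compact} if, for every $a\in\mm$, the module $af(M)$ lies in a finitely generated submodule of $M'$. A \emph{system} is a family of $\fo$-modules $M_r$, indexed by the rational numbers $r\geq r_0$, with compatible maps $M_s\to M_r$ for $s>r$. It is \emph{compact} if all these maps are compact.
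\end{definition}

As $C^\flat$ is algebraically closed, it is enough to verify the condition with a fixed power of $a$ in place of $a$. In particular, compactness is unaffected by almost isomorphisms.

\begin{lem}\label{Serre}
{\rm (i)} If $Z$ is a submodule of a finitely generated $\fo$-module, then the identity of $Z$ is compact.

{\rm (ii)} Subobjects, quotients and extensions of compact systems are compact. Thus, if all terms on some page of a first quadrant spectral sequence of systems are compact, so is the abutment.
\end{lem}

\begin{proof} For (i), we may assume $Z\subset\fo^m$, and induct on $m$. Let $I\subset\fo$ be the image of $Z$ under the last coordinate. Given $a\in\mm$, choose $z\in Z$ whose last coordinate divides every element of $aI$. Then $aZ\subset\fo z+(Z\cap\fo^{m-1})$. By induction, $a^2Z$ lies in a finitely generated submodule of $Z$.

In (ii), quotients are clear. For a subsystem $M'\subset M$, apply (i) to the intersection of $M'_r$ with a finitely generated submodule of $M_r$. Finally, suppose that $M'$ and $M/M'$ are compact, and choose $s>u>r$. The image of $aM_s$ in $M_u$ lies in the sum of $M'_u$ and a finitely generated module. Hence the image of $a^2M_s$ in $M_r$ lies in a finitely generated module.
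\end{proof}

\section{Local finiteness}

Let $B$ be a polyannulus $\{|b|\leq|T_i|\leq|b|^{-1},\ i=1,\ldots,d\}$ over $C$, where $0\neq b\in\cO_C$. This section is devoted to the following result.

\begin{prop}\label{Local} Let $V$ be finite \'etale over a rational subset of $B$. Let $x=(x_1,\ldots,x_l)$ be a finite map from $V$ to a closed unit polydisc, and let $U\subset V$ be the preimage of a concentric closed polydisc of radius $<1$ in $|C^\times|$. Then
\[
H^j(V,\cO^+/p)\to H^j(U,\cO^+/p)
\]
is compact for all $j\geq0$.
\end{prop}

Fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\ldots)\in\fo$. Adjoining $p^m$-th roots of all $T_i$ gives finite \'etale covers $V_m\to V$. Their limit $\widetilde V$ is an affinoid perfectoid space, and a torsor over $V$ under $\Gamma=\Z_p^d$, cf.\ \cite[\S 4]{ScholzeHodge}. Write $\Spa(A,A^+)$ for its tilt, so that
\[
A^+/t=\varinjlim_m\cO^+(V_m)/p\ .
\]
We keep the name $T_i$ for the tilted coordinates in $A$. The group $\Gamma$ acts continuously on $A$, and its $i$-th generator $\gamma_i$ multiplies $T^\alpha$ by $\epsilon^{\alpha_i}$ for all $\alpha\in\Z[1/p]^d$.

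\begin{lem}\label{Decompletion} For every $a\in\mm$, there are $\fo[\Gamma]$-linear endomorphisms $e,h_1,\ldots,h_d$ of $A^+$ such that
\[
a=e+\sum_{i=1}^d(\gamma_i-1)h_i\ ,
\]
and such that $e(A^+)$ lies in a topologically finitely generated $\fo$-subalgebra of $A^+$.
\end{lem}

\begin{proof} \emph{Step 1: A model of finite type.} The tilt of $\widetilde B$ is the completed perfection of a polyannulus $B^\flat$ over $C^\flat$, on which $\Gamma$ acts by scaling the coordinates. The spaces $\widetilde B$ and $B^\flat$ have the same rational subsets, \cite[Theorem 6.3, Proposition 6.11]{ScholzePerfectoid}. By (V1), they also have the same \'etale site, with the same finite \'etale maps. Therefore $A$ is the completed perfection of a $\Gamma$-stable affinoid $C^\flat$-algebra $R\subset A$ which is \'etale over $B^\flat$. We use the spectral norm on $A$. It is $\Gamma$-invariant and satisfies $|f^p|=|f|^p$, and the reduced affinoid algebra $R$ is complete for it. Choose a surjection $C^\flat\langle Y_1,\ldots,Y_k\rangle\to R$, and let $R_0\subset A^+$ be the image of $\fo\langle Y_1,\ldots,Y_k\rangle$. This is an open subring of $R$.

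\emph{Step 2: A basis.} Let $\Lambda_m=(p^{-m}\Z\cap[0,1))^d$ and $\Lambda=\bigcup_m\Lambda_m$. The relative Frobenius of an \'etale map is an isomorphism, so $R^{1/p}=\bigoplus_{\alpha\in\Lambda_1}RT^\alpha$. By the open mapping theorem, there is $c\geq1$ such that the coefficients of any $f\in R^{1/p}$ in this basis have norm at most $c|f|$. We may also assume $|T^\alpha|\leq c$ for all $\alpha\in\Lambda$. Taking $p^m$-th roots gives the same bound for $R^{1/p^{m+1}}$ over $R^{1/p^m}$, with constant $c^{1/p^m}$. Hence $R^{1/p^m}=\bigoplus_{\alpha\in\Lambda_m}RT^\alpha$, and the coefficients of any element $f$ have norm at most $c^{1+1/p+\ldots}|f|\leq c^2|f|$, whatever $m$ is. Completing, we obtain a $\Gamma$-stable decomposition
\[
A=\widehat{\bigoplus}_{\alpha\in\Lambda}RT^\alpha\ ,
\]
in which the norm of $A$ is equivalent to the maximum of the norms of the coefficients.

\emph{Step 3: Inverting $\gamma_i-1$.} Fix $i$. For $m\geq1$, put $\delta=\gamma_i^{p^m}$ and $\theta=|\epsilon-1|^{p^{m-1}}>0$, and let $\eta$ be the operator norm of $\delta-1$ on $R$. For $f\in R$,
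\begin{equation}\label{Formula}
(\delta-1)(fT^\alpha)=\big((\epsilon^{p^m\alpha_i}-1)\,\delta f+(\delta-1)f\big)\,T^\alpha\ .
\end{equation}
The scalar $\epsilon^{p^m\alpha_i}-1$ has norm $\leq\theta$ if $\alpha\in\Lambda_1$, and norm $\geq\theta$ if $\alpha\in\Lambda$ and $\alpha_i\neq0$.

We claim that $\eta<\theta$ for large $m$. For $f\in R_0$, we have $|\delta f-f|\leq\max_\nu|\delta Y_\nu-Y_\nu|$. As $R_0$ is open and the action is continuous, it follows that $\eta\to0$ as $m\to\infty$. Suppose that $\eta\geq\theta$. Then \eqref{Formula} shows that $\delta-1$ has norm at most $c^2\eta$ on $R^{1/p}$. By Frobenius, this norm equals $\eta^{1/p}$. But $\eta^{1/p}\leq c^2\eta$ fails for small $\eta>0$, which proves the claim.

Fix such an $m$. If $\alpha_i\neq0$, the first term in \eqref{Formula} is an invertible operator which dominates the second. So $\delta-1$ is invertible on $RT^\alpha\cong R$, with inverse of norm at most $\theta^{-1}$. Since $\delta-1=(\gamma_i-1)^{p^m}$, the same holds for $\gamma_i-1$.

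\emph{Step 4: Conclusion.} Let $e'$ be the projection of $A$ onto $R=RT^0$. Let $h'_i$ be $(\gamma_i-1)^{-1}$ on those $RT^\alpha$ for which $\alpha_i$ is the first nonzero coordinate of $\alpha$, and zero on the others. These are bounded $\Gamma$-equivariant operators on $A$, and $1=e'+\sum_i(\gamma_i-1)h'_i$. Choose $0\neq a_0\in\mm$ with $a_0e'(A^+)\subset R_0$ and $a_0h'_i(A^+)\subset A^+$ for all $i$. Multiplying by $a_0$ proves the lemma for $a=a_0$. Frobenius is an automorphism of $A^+$ commuting with $\Gamma$, and conjugating by its powers proves the lemma for all $a_0^{1/p^j}$. Every $a\in\mm$ is a multiple of one of these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Local}] The preimage of $U$ in $\widetilde V$ is affinoid perfectoid, with tilt $\Spa(A_U,A_U^+)$, say. Let $\rho:A^+/t\to A_U^+/t$ be the restriction map. By (V2), applied to the \v Cech nerves of the two $\Gamma$-torsors, it suffices to show that
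\[
\rho_\ast:H^j_\cont(\Gamma,A^+/t)\to H^j_\cont(\Gamma,A_U^+/t)
\]
is compact. These groups are computed by the Koszul complexes of $\gamma_1-1,\ldots,\gamma_d-1$, and each $\gamma_i-1$ acts on them by zero.

Each $V_m$ is finite over the unit polydisc, so $\cO^+(V_m)$ is integral over $\cO_C\langle x_1,\ldots,x_l\rangle$, \cite[\S 6.3.5]{BGR}. The $x_\nu$ are nilpotent in $A_U^+/t$. Hence every element in the image of $\rho$ is integral over $\fo$.

Now take $a\in\mm$ and $e$ as in Lemma \ref{Decompletion}. Then $a\rho_\ast=(\rho e)_\ast$. The image of $\rho e$ lies in an $\fo$-algebra generated by finitely many integral elements, that is, in a finitely generated $\fo$-module. So the images under $\rho e$ of the Koszul $j$-cocycles form a submodule $Z$ of a finitely generated $\fo$-module, and $Z$ surjects onto the image of $a\rho_\ast$. By Lemma \ref{Serre} (i), the image of $a^2\rho_\ast$ lies in a finitely generated submodule of $H^j_\cont(\Gamma,A_U^+/t)$.
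\end{proof}

\section{Drinfeld space: Global finiteness}

From now on, $\pi$ is an admissible smooth $\F_p$-representation of $G$. Fix a compact open subgroup $K\subset D^\times$. By Theorem \ref{TwoTowers},
\[
X:=[\bP/K]=[\cM_\infty/(G\times K)]=[\cM_{\Dr,K}/G]\ .
\]
The first description shows that $X$ is qcqs. Let $\cF$ be the sheaf on $X$ obtained by descending the constant sheaf $\pi$ along the $G$-torsor $\cM_{\Dr,K}\to X$. Its pullback to $\bP$ is the v-sheaf attached to $\cF_\pi$. Indeed, on the \'etale cover $\cM_\infty/H$ of $\bP$, both are the union of the local systems defined by the finite-dimensional $H$-subrepresentations of $\pi$.

\begin{thm}\label{Global} For all $i\geq0$, the identity of $H^i(X,\cF\otimes\cO^+/p)$ is compact.
\end{thm}

Call a linear form in $z_0,\ldots,z_d$ \emph{primitive} if it has coefficients in $\cO_F$ and is nonzero modulo $\varpi$. For rational $r>0$, let $\varpi^r$ denote any element of $C$ of absolute value $|\varpi|^r$, and put
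\[
\Omega_r=\{z\ :\ |\varpi^r\ell(z)|\leq|\ell'(z)|\text{ for all primitive }\ell,\ell'\}\ .
\]
These subsets are $H$-stable, increase with $r$, and exhaust $\Omega$. Let $W_r\subset\cM_{\Dr,K}$ be the preimage of $\Omega_r\times\{0\}$. For $m\geq0$, put
\[
W_r^{(m)}=\bigsqcup_{g_1,\ldots,g_m\in G/H}W_r\cap g_1W_r\cap\ldots\cap g_mW_r\ ,
\]
with the diagonal action of $H$.

\begin{lem}\label{Nerve} For all $m,j\geq0$ and $s>r>0$, the restriction map
\[
H^j(W_s^{(m)},\cO^+/p)\to H^j(W_r^{(m)},\cO^+/p)
\]
is compact.
\end{lem}

\begin{proof} Suppose that $W_s$ meets $gW_s$, where $g\in H\diag(\varpi^{k_0},\ldots,\varpi^{k_d})H$. The map to $\Z$ shows that $\sum_i k_i=0$. Applying the inequalities defining $\Omega_s$ to the coordinates, we see that any two $k_i$ differ by at most $2s$. This leaves finitely many cosets $gH$, so $W_s^{(m)}$ has finitely many nonempty terms. Let
\[
V=W_s\cap g_1W_s\cap\ldots\cap g_mW_s
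\]
be one of them, and let $U\subset V$ be the corresponding term of $W_r^{(m)}$. We check that Proposition \ref{Local} applies. With $g_0=1$, the space $V$ is finite \'etale over $\bigcap_ig_i\Omega_s$, and $U$ is the preimage of $\bigcap_ig_i\Omega_r$.

Choose an integer $k>s$, and a finite set $\Sigma$ of representatives for the primitive forms modulo $\varpi^k$ which contains $z_0,\ldots,z_d$. In the definitions of $\Omega_s$ and $\Omega_r$, it is enough to let $\ell,\ell'$ run through $\Sigma$. Indeed, these conditions give $|\ell'(z)|\geq|\varpi^s|\max_i|z_i|$ for $\ell'\in\Sigma$, so that changing $\ell'$ modulo $\varpi^k$ does not change $|\ell'(z)|$. It follows that $\bigcap_ig_i\Omega_s$ is a rational subset of the polyannulus $B$ with coordinates $T_i=z_i/z_0$ and $b=\varpi^s$.

Let $x_1,\ldots,x_l$ be the functions
\[
\varpi^s\,(\ell/\ell')\circ g_i^{-1}\ ,\qquad \ell,\ell'\in\Sigma\ ,\ 0\leq i\leq m\ .
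\]
They generate the coordinate ring of the complement of the finitely many hyperplanes $\ell\circ g_i^{-1}=0$, and so give a closed immersion of this affine variety into affine space. The preimage of the unit polydisc is $\bigcap_ig_i\Omega_s$, and the preimage of the polydisc of radius $|\varpi|^{s-r}$ is $\bigcap_ig_i\Omega_r$. Thus $x$ is a finite map on $V$, and $U$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Global}] The $G$-stable open subsets $G\cdot W_r$ exhaust $\cM_{\Dr,K}$, so they define an increasing open cover of $X$. As $X$ is quasicompact, there is $r_0$ such that the translates of $W_r$ cover $\cM_{\Dr,K}$ for all $r\geq r_0$. For such $r$, the map
\[
[W_r/H]=\Big[\big(\bigsqcup_{g\in G/H}gW_r\big)/G\Big]\to X
\]
is an \'etale cover, whose \v Cech nerve has the terms $[W_r^{(m)}/H]$. We obtain a spectral sequence of systems
\[
E_1^{m,j}=H^j([W_r^{(m)}/H],\cF\otimes\cO^+/p)\Rightarrow H^{m+j}(X,\cF\otimes\cO^+/p)\ ,
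\]
whose abutment is a constant system.

On $[W_r^{(m)}/H]$, the sheaf $\cF$ is obtained from $\pi|_H$ by descent along the $H$-torsor $q:W_r^{(m)}\to[W_r^{(m)}/H]$. Descent is exact, and takes $C^0(H,\F_p)$ to $q_\ast\F_p$. Choose a resolution \eqref{Resolution} of $\pi|_H$. It gives a second spectral sequence of systems
\[
E_1^{k,j}=H^j([W_r^{(m)}/H],q_\ast\F_p\otimes\cO^+/p)^{b_k}\Rightarrow H^{k+j}([W_r^{(m)}/H],\cF\otimes\cO^+/p)\ .
\]
By Lemma \ref{Torsor}, its terms are almost isomorphic to $H^j(W_r^{(m)},\cO^+/p)^{b_k}$, so they are compact systems by Lemma \ref{Nerve}. Applying Lemma \ref{Serre} (ii) to the two spectral sequences finishes the proof.
\end{proof}

\section{Admissibility}

In this section, we pass to $\F_p$-coefficients and prove Theorem \ref{Main}. Recall that the derived $t$-complete $\fo$-modules include $\fo$, and are stable under finite sums, kernels, cokernels and images. The cohomology modules of a derived complete complex are derived complete, \cite[\S 3.4]{BhattScholze}. Nakayama's lemma says that a derived complete module $N$ with $N=tN$ is zero, \cite[Tag 0G1U]{Stacks}.

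\begin{prop}\label{Finite} For all $i\geq0$, the group $H^i(X,\cF)$ is finite, and
\[
H^i(X,\cF)\otimes\cO_C/p\to H^i(X,\cF\otimes\cO^+/p)
\]
is an almost isomorphism.
\end{prop}

\begin{proof} Let $\widehat\cF=\varprojlim_k\cF\otimes\cO^{\flat+}/t^k$ and $M^i=H^i(X,\widehat\cF)$. The Frobenius of $\cO^{\flat+}$ induces a semilinear automorphism $\varphi$ of $\widehat\cF$, and so of $M^i$. By (V3), the limit defining $\widehat\cF$ is a derived limit, and
\begin{equation}\label{Modt}
0\to\widehat\cF\xrightarrow{\ t\ }\widehat\cF\to\cF\otimes\cO^+/p\to0
\end{equation}
is exact. Therefore $M^i$ is derived complete, and $M^i/t$ embeds into $H^i(X,\cF\otimes\cO^+/p)$.

By Theorem \ref{Global} and Lemma \ref{Serre} (ii), the identity of $M^i/t$ is compact. Taking $a=t^{1/2}$, we find a finitely generated submodule $L\subset M^i$ with $aM^i\subset L+a^2M^i$. The derived complete module $N=a(M^i/L)$ then satisfies $N=aN=tN$, so it vanishes. Hence
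\begin{equation}\label{Bounded}
aM^i\subset L\ .
\end{equation}
In particular, $E^i=M^i[1/t]$ is a finite-dimensional $C^\flat$-vector space. By (V3), it equals $H^i(X,\widehat\cF[1/t])$.

Next, the sequence
\[
0\to\cF\to\widehat\cF[1/t]\xrightarrow{\varphi-1}\widehat\cF[1/t]\to0
\]
is exact. Indeed, $\varphi-1$ is bijective on $t\widehat\cF=\varprojlim_k\cF\otimes t\cO^{\flat+}/t^k\cO^{\flat+}$, as $\varphi$ is nilpotent on each term. So we may replace $\widehat\cF[1/t]$ by its quotient $\cF\otimes\cO^\flat/t\cO^{\flat+}$. This reduces us to the sheaf $\F_p$ in place of $\cF$, for which we have the Artin-Schreier sequence of $\cO^\flat$.

As $C^\flat$ is algebraically closed and $\varphi$ is bijective on $E^i$, Lang's theorem, cf.\ \cite[Proposition 4.1.1]{Katz}, shows that $E^i$ has a basis fixed by $\varphi$. Thus $\varphi-1$ is surjective on $E^i$ for all $i$, and the long exact sequence gives $H^i(X,\cF)=(E^i)^{\varphi=1}$. This group is finite, and $H^i(X,\cF)\otimes C^\flat=E^i$.

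It follows that $H^i(X,\cF)\otimes\fo\to M^i$ is injective with torsion cokernel $Q^i$. By \eqref{Bounded}, some power $t^k$ kills $Q^i$. Since $\varphi$ is bijective on $Q^i$, every $t^{k/p^j}$ kills $Q^i$ as well, so $Q^i$ is almost zero. Hence $H^i(X,\cF)\otimes\fo/t\to M^i/t$ is an almost isomorphism, and the $t$-torsion of $M^{i+1}$ is almost zero. The second assertion now follows from \eqref{Modt}.
\end{proof}

The remaining deductions are those of \cite[Corollary 3.14, Proposition 4.6]{ScholzeLT}, except for the vanishing statement. We include the arguments.

\begin{cor}\label{BaseChange} For any complete algebraically closed $C'\supset C$, the map $H^i(X,\cF)\to H^i(X_{C'},\cF)$ is bijective.
\end{cor}

\begin{proof} As $X$ is qcqs, it has a hypercover by affinoid perfectoid spaces $S_m$ on which $\cF$ is constant. The construction of fibre products of perfectoid spaces, \cite[Proposition 6.18]{ScholzePerfectoid}, shows that $(\cO^+(S_m)/p)\otimes_{\cO_C}\cO_{C'}\to\cO^+(S_{m,C'})/p$ is an almost isomorphism. By (V2), (V3) and flatness of $\cO_{C'}$ over $\cO_C$, so is
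\[
H^i(X,\cF\otimes\cO^+/p)\otimes_{\cO_C}\cO_{C'}\to H^i(X_{C'},\cF\otimes\cO^+/p)\ .
\]
By Proposition \ref{Finite} for $C$ and $C'$, the kernel and cokernel of the map in question become almost zero after tensoring over $\F_p$ with $\cO_{C'}/p$. They are therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}] Write $\sigma^j=H^j_\et(\bP,\cF_\pi)$. By (V1), $H^j(\bP\times K^m,\cF)=C^0(K^m,\sigma^j)$, where $\sigma^j$ is discrete. Pulling back along the action map $\bP\times K\to\bP$ thus shows that $\sigma^j$ is smooth. The \v Cech spectral sequence of $\bP\to[\bP/K]$ reads
\[
E_2^{m,j}=H^m_\cont(K,\sigma^j)\Rightarrow H^{m+j}([\bP/K],\cF)\ .
\]

We prove (i) by induction on $i$. If $\sigma^j$ is admissible for $j<i$, then $E_2^{m,j}$ is finite for $j<i$, by \eqref{Resolution}. The finitely many differentials leaving the spot $(0,i)$ then have finite targets, so $E_\infty^{0,i}$ has finite index in $E_2^{0,i}=(\sigma^i)^K$. But $E_\infty^{0,i}$ is finite by Proposition \ref{Finite}. Hence $(\sigma^i)^K$ is finite for every $K$.

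In the colimit over $K$, the spectral sequence gives $\sigma^i=\varinjlim_KH^i([\bP/K],\cF)$. So (ii) follows from Corollary \ref{BaseChange}.

As noted in \cite[\S 1.2]{HansenMann}, part (iii) has nothing to do with $\pi$. A qcqs rigid space of dimension $d$ over $C$ has \'etale cohomological dimension at most $2d$ for all torsion sheaves, \cite[Corollary 2.8.3]{Huber}, cf.\ also \cite[Theorem 4.2.6]{Berkovich}.

For (iv), let $C=\C_p$. By (V1), $\sigma^i$ is the colimit of the groups $H^i_\et(\bP^{n-1}_{F'},\cF_\pi)$ over the finite extensions $F'$ of $\breve F$ in $\C_p$. So every class is fixed by an open subgroup of the inertia group, and the action of $W_F$ is continuous. It commutes with $D^\times$, and so preserves the finite sets $(\sigma^i)^K$. On each of them, $W_F$ acts through a finite discrete quotient. As $\Gal_F$ is the inverse limit of these quotients of $W_F$, the action extends continuously to $\Gal_F$ on the union $\sigma^i$.
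\end{proof}

\section{Complements}

The more detailed statement \cite[Theorem 3.2]{ScholzeLT} has two further assertions. They are not needed for Theorem \ref{Main}, but follow quickly from Proposition \ref{Finite}, by the arguments used there.

\begin{cor} For all $i\geq0$, the map
\[
H^i_\et(\bP,\cF_\pi)\otimes\cO_C/p\to H^i_\et(\bP,\cF_\pi\otimes\cO^+/p)
\]
is an almost isomorphism. If $\pi$ is injective as a smooth representation of $H$, then $H^i_\et(\bP,\cF_\pi)=0$ for $i>n-1$.
\end{cor}

\begin{proof} We may use v-cohomology on the right. Indeed, a pro-\'etale hypercover of $\bP$ by affinoid perfectoid spaces on which $\cF_\pi$ is constant almost computes both versions, by (V2) and \cite[Corollary 3.17, Lemma 4.10]{ScholzeHodge}. For the torsor $q:\bP\to[\bP/K]$, the sheaf $q_\ast q^\ast\cF$ is the colimit of the direct images of $\cF$ from the finite \'etale covers $[\bP/K']$, with $K'\subset K$ open. By Lemma \ref{Torsor} and (V3), the map
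\[
\varinjlim_{K'}H^i([\bP/K'],\cF\otimes\cO^+/p)\to H^i(\bP,\cF\otimes\cO^+/p)
\]
is therefore an almost isomorphism. The first assertion is now the colimit of Proposition \ref{Finite} over $K'$.

If $\pi|_H$ is injective, it is a direct summand of $C^0(H,\F_p)^{b_0}$. The space $\bP$ has a basis of open subsets $U$ which lift to $\cM_\infty/H$, such that the lift has affinoid perfectoid preimage in $\cM_\infty$, by \cite{GrossHopkins} and \cite[Lemma 2.10.1]{Weinstein}. On such $U$, the higher cohomology of $\cF\otimes\cO^+/p$ is almost zero, by Lemma \ref{Torsor} and (V2). The spectral space $|\bP|$ has Krull dimension $n-1$, hence cohomological dimension at most $n-1$, \cite{Scheiderer}. So $H^i(\bP,\cF\otimes\cO^+/p)$ is almost zero for $i>n-1$, and the first assertion gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BergerRozensztajn} L.~Berger and S.~Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, arXiv:2201.09688.

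\bibitem{Berkovich} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem{BhattScholze} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015), 99--201.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{Drinfeld} V.~Drinfeld, \emph{Coverings of $p$-adic symmetric domains}, Funct. Anal. Appl. 10 (1976), 107--115.

\bibitem{Emerton} M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I}, Ast\'erisque 331 (2010), 355--402.

\bibitem{FaltingsAlmost} G.~Faltings, \emph{Almost \'etale extensions}, Ast\'erisque 279 (2002), 185--270.

\bibitem{FaltingsTowers} G.~Faltings, \emph{A relation between two moduli spaces studied by V.~G.~Drinfeld}, Contemp. Math. 300 (2002), 115--129.

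\bibitem{Fargues} L.~Fargues, \emph{L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld et applications cohomologiques}, in Progr. Math. 262, Birkh\"auser, 2008.

\bibitem{GrossHopkins} B.~Gross and M.~Hopkins, \emph{Equivariant vector bundles on the Lubin-Tate moduli space}, Contemp. Math. 158 (1994), 23--88.

\bibitem{HansenMann} D.~Hansen and L.~Mann, \emph{$p$-adic sheaves on classifying stacks, and the $p$-adic Jacquet-Langlands correspondence}, arXiv:2207.04073.

\bibitem{Heuer} B.~Heuer, \emph{The Primitive Comparison Theorem in characteristic $p$}, arXiv:2402.00836.

\bibitem{Huber} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math. E30, Vieweg, 1996.

\bibitem{Katz} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{KedlayaLiuII} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

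\bibitem{KedlayaLiu} K.~Kedlaya and R.~Liu, \emph{Finiteness of cohomology of local systems on rigid analytic spaces}, arXiv:1611.06930.

\bibitem{Kiehl} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 191--214.

\bibitem{Mann} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem{RapoportZink} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem{Scheiderer} C.~Scheiderer, \emph{Quasi-augmented simplicial spaces, with an application to cohomological dimension}, J. Pure Appl. Algebra 81 (1992), 293--311.

\bibitem{SchneiderStuhler} P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991), 47--122.

\bibitem{ScholzePerfectoid} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

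\bibitem{ScholzeHodge} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.

\bibitem{ScholzeLT} P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin-Tate tower}, with an appendix by M.~Rapoport, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 811--863; arXiv:1506.04022.

\bibitem{ScholzeDiamonds} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{ScholzeWeinstein} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013), 145--237.

\bibitem{Stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Tate} J.~Tate, \emph{$p$-divisible groups}, in Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{Weinstein} J.~Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016), 459--526.

\end{thebibliography}

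\end{document}
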